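# Nature's Nonlocality Remains Boundlessly Multipartite at Constant Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coiteux-Roy, Wolfe and Renou proved that some $N$-party quantum correlations cannot be explained by any causal theory with $(N-1)$-partite sources and shared randomness. Their test and its later improvements tolerate a fraction of white noise of order $1/N$. We show that the tolerance need not decrease with $N$. A GHZ state with $2\log_2N+O(1)$ qubits per party yields such correlations at any fixed visibility above $2/3$ for every $N\ge3$, and at any fixed visibility above $1/2$ for large $N$. A quantum network model shows that $1/2$ is asymptotically optimal for these states. Against $(N-2)$-partite sources, every positive visibility suffices. Finally, we give a game that quantum players win almost always, and that players with $k$-partite sources win with probability at most $(k-1)/(N-2)+o(1)$. The conclusion that Nature is not merely $k$-partite therefore survives arbitrary noise of any fixed total variation below one.

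## I. Introduction

An experiment can refute a causal explanation only if the explanation misses the predicted statistics by more than the noise. Bell's theorem [1,2] meets this standard, since quantum correlations lie at a constant distance from all classical ones.

Coiteux-Roy, Wolfe and Renou [3,4] excluded a much wider class of explanations. They allowed unlimited shared randomness together with sources from any causal theory in which devices can be replicated, provided that no source reaches all $N$ parties. Correlations outside this class are called genuinely Local Operations and Shared Randomness (LOSR) $N$-partite nonlocal. Using the inflation technique [5], they proved that the $N$-qubit GHZ state produces such correlations for every $N$.

The margin of this proof shrinks as $N$ grows. If the state is mixed with white noise, the best visibility threshold known to us is $(N-1)/(N-2+\sqrt2)$, due to Mao, Li, Yu and Fan [6], and it tends to one. In this article we ask whether the loss is inevitable. At a fixed noise level, can all quantum correlations be explained by sources of some bounded size?

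They cannot. After recalling the definitions in Section II, we prove our main result, Theorem 2, in Section III. For GHZ states of moderately large local dimension, the critical visibility for genuine LOSR $N$-partite nonlocality tends to exactly $1/2$. The proof uses a feature of these noisy states: in the computational basis, two parties almost never agree unless all of them do. In Section IV we remove all assumptions on the form of the noise, using an inflation whose wiring depends on earlier outcomes. Section V compares our results with previous work.

## II. Definition of genuinely LOSR-multipartite-nonlocal correlations

### A. Notations

The network $\mathcal N_{N,k}$ has parties $1,\dots,N$ and one source for every set of $k$ parties. These $k$ parties *see* the source.

A *nonfanout inflation* consists of $K$ copies of each party and of each source. Every party copy is connected to exactly one copy of each source it sees, and every source copy to exactly one copy of each party that sees it. A *sub-network* is an ordered list of parties together with the sources connected to them. Isomorphisms of sub-networks may rename copies but must preserve types.

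**Definition 1** (Ref. [3], Secs. II and V A; see also [7,8]). A nonsignalling correlation $P$ is *$k$-LO* if every nonfanout inflation of $\mathcal N_{N,k}$ carries a nonsignalling correlation $Q$ such that:

- (C1) On a sub-network isomorphic to one of $\mathcal N_{N,k}$, the marginal of $Q$ equals that of $P$.
- (C2) Isomorphic sub-networks have equal marginals.
- (C3) Non-overlapping sub-networks without a common source are independent.

A mixture $P=\int d\mu(\lambda)P_\lambda$ of $k$-LO correlations is *$k$-LOSR*. An $N$-party nonsignalling correlation that is not $(N-1)$-LOSR is *genuinely LOSR $N$-partite nonlocal*.

### B. Inflation cuts

By a *cut* we mean at most one copy of each party, each connected to one copy of every source it sees. A set of parties in a cut is *aligned* if any two of them use the same copy of every source that they both see.

Every cut extends to a nonfanout inflation. Take $K$ large, and for each party and each source it sees, complete the existing connection, if any, to a perfect matching between their $K$ copies.

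Each of our proofs uses finitely many cuts. Apply Definition 1 to the disjoint union of their extensions, and fix one input per party. For $k$-LO $P$, this gives an output distribution $Q$ on each cut with three properties:

- (I1) Aligned parties are distributed according to $P$.
- (I2) Isomorphic sets of parties have the same distribution, even in different cuts.
- (I3) Disjoint sets of parties without a common source copy are independent.

By (I2), we may add or remove a party without changing the probability of any event that concerns only the others.

In Section III two copies of each source suffice. For a set $S$ of sources, $j^S$ denotes party $j$ connected to the second copy of the sources in $S$ and to the first copy of the others. Parties with the same superscript are aligned. Adding to $S$ a source that $j$ does not see leaves $j^S$ unchanged.

## III. Noisy GHZ states create genuinely LOSR-multipartite-nonlocal correlations

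Let $d=2^n$. The state $|\mathrm{GHZ}_{N,d}\rangle=d^{-1/2}\sum_{\ell\in\{0,1\}^n}|\ell\rangle^{\otimes N}$ consists of $n$ copies of the $N$-qubit GHZ state. We consider

$$\rho_v=v\,|\mathrm{GHZ}_{N,d}\rangle\langle\mathrm{GHZ}_{N,d}|+(1-v)\frac{\mathbb 1}{d^N},$$

and we set

$$v_3=\frac12,\qquad v_N=\frac{N-2}{2N-5}=\frac12+\frac1{4N-10}\quad(N\ge4).$$

In particular, $v_N\le2/3$ for every $N\geq3$.

**Theorem 2** (Boundlessly multipartite at constant noise). *Let $N\ge3$ and $n\ge3$. There are local projective measurements, independent of $v$, whose correlation on $\rho_v$ is:*

*(a) genuinely LOSR $N$-partite nonlocal if $v>v_N+N^2/d+\frac54d^{-1/6}$;*

*(b) not $(N-2)$-LOSR if $v>N^2/d+6d^{-1/3}$.*

*Conversely:*

*(c) If $N\le d\le2^{N-1}$ and $v\le\frac12-\frac{N^2}{4d}$, then all local measurements on $\rho_v$ give $(N-1)$-LOSR correlations.*

*Proof.* Parts (a) and (b) are established in Proposition 7, and part (c) in Proposition 8. ∎

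Thus, if $N\to\infty$ with $d/N^2\to\infty$ and $d\le2^{N-1}$, the critical visibility tends to $1/2$. By (b), for every $k$ and every $v>0$, some GHZ state of $k+2$ parties and visibility $v$ refutes all theories with $k$-partite sources.

Our tests single out one input, called $0$. We call the output $L_j$ of party $j$ on this input its *label*. When all parties have input $0$, define

$$
\begin{aligned}
\alpha&=\mathbb E_{i,j}\,P(L_i=L_j),\\
\beta&=\mathbb E_{i,j,l}\,P(L_i=L_j\ne L_l),\\
\gamma&=\max_\ell P(L_1=\dots=L_N=\ell),
\end{aligned}
$$

where the averages are uniform over distinct parties. Let $\delta_{ij}(\ell)$ be the probability that $L_i=L_j=\ell$ while some other label differs. The definition of $\gamma$ and a union bound give

$$P(L_i=L_j=\ell)\le\gamma+\delta_{ij}(\ell),\qquad \mathbb E_{i,j}\sum_\ell\delta_{ij}(\ell)\le(N-2)\beta.\tag{1}$$

We first bound $\alpha$ in terms of $\beta$ and $\gamma$ in the absence of shared randomness. We then use a Bell test to control $\gamma$ for each value of the shared randomness.

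### A. With $(N-1)$-partite sources, all-or-nothing agreement fails about half of the time

**Proposition 3.** *For $N\geq 3$, every $(N-1)$-LO correlation satisfies*

$$\alpha\le v_N+N^2\beta+\tfrac12\sqrt\gamma.\tag{2}$$

We name each source after the party that does not see it, so that $j^S=j^{S\cup\{j\}}$. For a sequence $\sigma=(\sigma_0,\dots,\sigma_r)$ of distinct parties, the *path* of $\sigma$ is the cut

$$\sigma_0^{\emptyset},\quad \sigma_1^{\{\sigma_0\}},\quad \sigma_2^{\{\sigma_0,\sigma_1\}},\quad\dots,\quad \sigma_r^{\{\sigma_0,\dots,\sigma_{r-1}\}}.$$

This is the chain used in Ref. [3]. Consecutive parties are aligned. When $r=N-1$, the two ends share no source copy.

Mark each of the $r$ links by $\mathsf E$ if its two labels are equal and by $\mathsf D$ if they differ. For a word $\omega$ of length $r\le N-1$, let $p(\omega)$ be the probability that the path spells $\omega$, averaged over all $\sigma$. By (I1), $p(\mathsf E)=\alpha$.

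Deleting the first or the last party of a path leaves a cut isomorphic to a shorter path. For $|\omega|\le N-2$, (I2) therefore gives

$$p(\omega)=p(\omega\mathsf E)+p(\omega\mathsf D)=p(\mathsf E\omega)+p(\mathsf D\omega).\tag{3}$$

The key step is that rewiring makes a disagreement spread backwards along the path.

**Lemma 4.** *If $\omega,\omega'$ are possibly empty words with $|\omega|+|\omega'|+3\le N-2$, then*

$$p(\omega\,\mathsf{EED}\,\omega')\le p(\omega\,\mathsf{EDD}\,\omega')+4\beta.$$

*Proof.* Fix $\sigma$, and let $a,b,c,e$ be the four consecutive parties that carry the three displayed links. The path has at most $N-1$ parties, so we can choose a party $s$ outside it. Let $S$ be the set of parties that precede $b$ in $\sigma$, and let $T=S\cup\{b,c\}$. Define

$$A=a^S,\quad B=b^S,\quad C=c^T,\quad E=e^T,\quad B'=b^T,\quad C'=c^S,\quad R=s^S.$$

The path of $\sigma$ contains $A,B,C,E$ in this order. Exchanging $b$ and $c$ in $\sigma$ gives the path that contains $A,C',B',E$ instead and is otherwise identical.

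Let $\mathcal F$ be the event that the other links spell $\omega$ and $\omega'$. It involves no copy of $b$, $c$ or $s$. We write a party's name for its label, and $x\ne y\ne z$ for "$x\ne y$ and $y\ne z$".

First, add $R$ to the path of $\sigma$. In this cut,

$$Q(\mathcal F,\ A=B=C\ne E)\le Q(\mathcal F,\ R=A=C\ne E)+Q(A=B\ne R).$$

Second, replace $B$ by $B'$. The first event on the right does not involve $B$, so its probability is unchanged. In the new cut,

$$
\begin{aligned}
Q(\mathcal F,\ R=A=C\ne E)\le{}&Q(\mathcal F,\ R=A\ne B'\ne E)\\
&+Q(B'=C\ne E)+Q(B'=E\ne C).
\end{aligned}
$$

Third, replace $C$ by $C'$. The first event on the right does not involve $C$. In the resulting cut,

$$Q(\mathcal F,\ R=A\ne B'\ne E)\le Q(\mathcal F,\ A=C'\ne B'\ne E)+Q(R=A\ne C').$$

The first event on the right now says that the exchanged path spells $\omega\,\mathsf{EDD}\,\omega'$.

Each of the four error terms concerns three aligned parties, all with superscript $S$ or all with superscript $T$. By (I1), each averages to $\beta$ over uniform $\sigma$ and $s$. Exchanging two positions preserves the uniform distribution of $\sigma$, so the lemma follows. ∎

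*Proof of Proposition 3.* We begin with paths of full length. By (I1), (I3) and Eq. (1), the probability that all $N$ labels on such a path equal $\ell$ is at most

$$\min\{\gamma+\delta_{\sigma_0\sigma_1}(\ell),\ x_\ell\}\le\delta_{\sigma_0\sigma_1}(\ell)+\sqrt{\gamma x_\ell},$$

where $x_\ell=P(L_{\sigma_0}=\ell)\,P(L_{\sigma_{N-1}}=\ell)$. The Cauchy–Schwarz inequality gives $\sum_\ell\sqrt{x_\ell}\le1$. Hence

$$p(\mathsf E^{N-1})\le\epsilon:=\sqrt\gamma+(N-2)\beta.\tag{4}$$

If $N=3$, then $\alpha=p(\mathsf{ED})+p(\mathsf{EE})\le1-\alpha+\epsilon$, which implies Eq. (2).

Let $N\ge4$. By Eq. (3), the numbers $p(\mathsf E^b\mathsf D)$ for $b=1,\dots,N-2$ are nonincreasing in $b$, and their sum is $\alpha-p(\mathsf E^{N-1})$. Dropping the smallest of them gives

$$\sum_{b=1}^{N-3}p(\mathsf E^b\mathsf D)\ge\frac{N-3}{N-2}(\alpha-\epsilon).\tag{5}$$

For $b\le N-3$, applying Lemma 4 a total of $b-1$ times gives

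$$p(\mathsf E^b\mathsf D)\le p(\mathsf E\mathsf D^b)+4(b-1)\beta.$$

By Eq. (3), $p(\mathsf E\mathsf D^b)=p(\mathsf D^b)-p(\mathsf D^{b+1})$. These terms telescope to at most $p(\mathsf D)=1-\alpha$, so

$$\sum_{b=1}^{N-3}p(\mathsf E^b\mathsf D)\le1-\alpha+2(N-3)(N-4)\beta.\tag{6}$$

Combining Eqs. (5) and (6), we obtain

$$\alpha\le\frac{N-2}{2N-5}+\frac{N-3}{2N-5}\Big[\sqrt\gamma+(N-2)(2N-7)\beta\Big].$$

The factor before the bracket is less than $1/2$, which proves Eq. (2). ∎

### B. With $(N-2)$-partite sources, all-or-nothing agreement almost always fails

**Proposition 5.** *For $N\ge3$, every $(N-2)$-LO correlation satisfies*

$$\alpha\le N^2\beta+\gamma.\tag{7}$$

*Proof.* We name each source after the pair of parties that does not see it. The sources seen by party $1$ are then the pairs $e_1,\dots,e_M$ contained in $\{2,\dots,N\}$, where $M=\binom{N-1}2$. Let $S_t=\{e_1,\dots,e_t\}$ and $S_0=\emptyset$.

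For $j\in e_t$ we have $j^{S_{t-1}}=j^{S_t}$. Let $x_t$ be the probability that these two parties both have the same label as $1^\emptyset$. We average $x_t$, and all inequalities below, over the numberings of the $N$ parties.

For $t=1$ the three parties are aligned, so $x_1=\alpha-\beta$.

Next, consider the cut formed by $1^\emptyset$ and the aligned parties $j^{S_t}$ with $j\in e_t\cup e_{t+1}$. If the event defining $x_t$ occurs and the one defining $x_{t+1}$ does not, then the two parties of $e_t$ agree while a party of $e_{t+1}\setminus e_t$ differs from them. Hence $x_{t+1}\ge x_t-2\beta$.

Finally, write $e_M=\{i,j\}$. The parties $i^{S_M}$ and $j^{S_M}$ share no source copy with $1^\emptyset$. By (I1), (I3) and Eq. (1),

$$x_M=\mathbb E\sum_\ell P(L_1=\ell)\,P(L_i=L_j=\ell)\le\gamma+(N-2)\beta.$$

Altogether, $\alpha\le\gamma+(2M+N-3)\beta\le\gamma+N^2\beta$. ∎

### C. A heralded Bell test accounts for shared randomness

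Shared randomness can supply a common label, making $\gamma$ large for each $\lambda$. We exclude this with a chained Bell test [9,10]. As in Refs. [3,11,12], the other parties steer two players into a maximally entangled state.

A long chain is normally destroyed by white noise. We protect it by using part of each output as a flag. Under the noise, two flags rarely coincide.

Let $m=\lfloor n/3\rfloor$ and $q=2^m$. Every output is a pair $(F_j,U_j)$, with a flag $F_j\in\{0,1\}^{n-m}$ and a value $U_j\in\{0,1\}^m$. We call party $1$ Alice, party $2$ Bob, and the others Charlies.

- Each Charlie has two inputs, $0$ and $\mathsf h$.
- Alice and Bob have input $0$ and inputs $(t,s)$, where $t\in\{0,1\}^m$ is nonzero and $s$ is an integer with $0<|s|<q$.

By convention, $(t,0)$ means input $0$. Likewise, $(t,q)$ means input $0$ with the value $U$ then replaced by $U\oplus t$.

Give all Charlies input $\mathsf h$, and let $V=U_3\oplus\dots\oplus U_N$. For $t\ne0$, $\eta=\pm1$ and $s=0,\dots,q$, define a variable $W_s^{t,\eta}$ as follows. If $s$ is even, let $j=1$ and give Alice input $(t,s)$. If $s$ is odd, let $j=2$ and give Bob input $(t,-\eta s)$. Set

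$$W_s^{t,\eta}=\begin{cases}U_j&\text{if }F_j=F_3\text{ and }(-1)^{t\cdot V}=\eta,\\ \bot&\text{otherwise.}\end{cases}$$

Consecutive variables can be measured jointly. By no-signalling, the distribution of each does not depend on which neighbour is measured with it. Our Bell expression is

$$
\begin{aligned}
J={}&P(F_1=F_2\ne F_3\mid0,0,\mathsf h,\dots,\mathsf h)\\
&+\frac1q\sum_{t\ne0}\sum_{\eta=\pm1}\sum_{s=0}^{q-1}P\big(\bot\ne W_s^{t,\eta}\ne W_{s+1}^{t,\eta}\big).
\end{aligned}
$$

It is linear in $P$, and no round is discarded.

**Lemma 6.** *Every nonsignalling correlation satisfies $\gamma\le1/q+J$.*

*Proof.* Let $g(u)=P(F_1=F_3,\ U_1=u)$ when Alice has input $0$ and the Charlies have input $\mathsf h$. Since $q$ is even,

$$\sum_\eta P(W_0^{t,\eta}=u)=g(u),\qquad\sum_\eta P(W_q^{t,\eta}=u)=g(u\oplus t).$$

Each link satisfies $P(W_s=u)\le P(W_{s+1}=u)+P(\bot\ne W_s\ne W_{s+1})$. Therefore

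$$g(u)\le g(u\oplus t)+\sum_{\eta,s}P\big(\bot\ne W_s^{t,\eta}\ne W_{s+1}^{t,\eta}\big).$$

We average over all $q$ strings $t$, with no error term for $t=0$, and use $\sum_tg(u\oplus t)\le1$. This bounds $g(u)$ by $1/q$ plus the second term of $J$.

Now take any label $\ell=(f,u)$. The probability that all labels equal $\ell$ is at most $P(F_1=F_2,\ U_1=u)$, with Alice and Bob on input $0$. This event does not involve the Charlies, so we may switch their inputs to $\mathsf h$. Its probability is then at most $g(u)$ plus the first term of $J$. ∎

**Proposition 7.** *Every $(N-1)$-LOSR correlation satisfies*

$$\alpha\le v_N+N^2\beta+\tfrac12\sqrt{1/q+J},\tag{8}$$

*and every $(N-2)$-LOSR correlation satisfies*

$$\alpha\le N^2\beta+1/q+J.\tag{9}$$

*Measurements on $\rho_v$ violate Eq. (8) under the condition of Theorem 2(a), and Eq. (9) under that of Theorem 2(b).*

*Proof of Eqs. (8) and (9).* By Propositions 3 and 5 and Lemma 6, the inequalities hold for each $P_\lambda$. The quantities $\alpha$, $\beta$ and $J$ are linear in $P$, and the square root is concave. The inequalities therefore hold for the mixture. ∎

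*Proof of violation.* Each party measures $n-m$ qubits in the computational basis to obtain its flag. It measures the other $m$ qubits in the computational basis on input $0$, and in the Hadamard basis on input $\mathsf h$. On input $(t,s)$ it uses the basis

$$\Big\{\exp\Big(\frac{i\pi s}{2q}X^t\Big)|u\rangle\Big\}_{u},\qquad X^t|u\rangle=|u\oplus t\rangle.$$

This formula agrees with our conventions for $s=0$ and $s=q$.

On the GHZ component all labels are equal. On the noise they are independent and uniform. Hence $\alpha\ge v$ and $\beta\le1/d$.

Consider $J$ on the GHZ component. All flags agree, so its first term vanishes. The Charlies leave Alice and Bob in the state

$$|\Phi_V\rangle=q^{-1/2}\sum_u(-1)^{u\cdot V}|u,u\rangle.$$

If $(-1)^{t\cdot V}=\eta$, then $(\mathbb 1\otimes X^t)|\Phi_V\rangle=\eta\,(X^t\otimes\mathbb 1)|\Phi_V\rangle$. Bob's rotation can thus be moved to Alice's side. On inputs $(t,s)$ and $(t,-\eta s')$, their values differ with probability $\sin^2\!\big(\pi(s-s')/2q\big)$. Each link has $|s-s'|=1$, so

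$$J\le q\sin^2\frac{\pi}{2q}\le\frac{\pi^2}{4q}.$$

On the noise component, two flags agree with probability $2^{m-n}\le q^{-2}$. This bounds both the first term of $J$ and each sum $\sum_\eta P(W_s^{t,\eta}\ne\bot)$. Hence $J\le(q+1)/q^2\le3/(2q)$.

By linearity, $J\le5/(2q)$ on $\rho_v$. Since $q\ge(d/4)^{1/3}$,

$$\frac1q+J\le\frac7{2q}\le6d^{-1/3}.$$

We substitute these bounds into Eqs. (8) and (9), and note that $\frac12\sqrt6<\frac54$. ∎

### D. The visibility $1/2$ is asymptotically optimal

Oleynik, Tariq and Chatzinotas [13] showed that decoding a parity-check code prepares $|\mathrm{GHZ}_{N,2^{N-1}}\rangle$ with fidelity $1/2$ from $(N-1)$-partite sources. We start from their protocol, reduce its dimension, and turn its error into exact white noise.

**Proposition 8.** *If $3\le N\le d\le2^{N-1}$ and $0\le v\le\frac12-\frac{N^2}{4d}$, then $\rho_v$ can be prepared from $(N-1)$-partite quantum sources by local operations and shared randomness.*

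*Proof.* Since $n+1\le N\le2^n$, we can choose distinct vectors $h_1,\dots,h_N\in\mathbb F_2^n$ that include $0$ and the $n$ unit vectors. The map $Hx=\sum_jx_jh_j$ sends the subspace of even-weight strings $x\in\mathbb F_2^N$ onto $\mathbb F_2^n$. Choose a linear map $H'$ such that $(H,H')$ is a bijection from this subspace to $\mathbb F_2^n\times\mathbb F_2^{N-1-n}$.

Source $i$ distributes an $(N-1)$-qubit GHZ state, whose computational value we call $x_i$. Party $j$ holds all bits of $x$ except $x_j$. Let $x^{(j)}$ be their completion to an even-weight string. The party coherently maps its bits to $(Hx^{(j)},H'x^{(j)})$, which permutes its basis, and discards the second register.

The even-weight strings $x$ contribute $|\mathrm{GHZ}_{N,d}\rangle$ with amplitude $1/\sqrt2$, in tensor product with a state of the discarded registers. For odd-weight $x$, the retained labels are $Hx+h_j$, which are pairwise distinct. The resulting state is therefore supported on constant tuples and on tuples of distinct labels. Its block on constant tuples is $\frac12|\mathrm{GHZ}_{N,d}\rangle\langle\mathrm{GHZ}_{N,d}|$.

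Independently for each label $\ell$, the parties now draw shared signs $\xi_j(\ell)$, uniform subject to $\prod_j\xi_j(\ell)=1$. Party $j$ applies $|\ell\rangle\mapsto\xi_j(\ell)|\ell\rangle$. Constant tuples are unaffected.

Let $a$ be a tuple of distinct labels, and let $b\ne a$ be a tuple of either kind. Pick $j$ with $a_j\ne b_j$, and let $\ell=a_j$. The label $\ell$ occurs once in $a$, and at most once in $b$, at another position. The factor multiplying $|a\rangle\langle b|$ thus contains one or two of the $N\ge3$ signs attached to $\ell$, and it averages to zero.

After a shared uniformly random permutation of the labels, the state is

$$\rho_*=\tfrac12|\mathrm{GHZ}_{N,d}\rangle\langle\mathrm{GHZ}_{N,d}|+\tfrac12\tau,$$

where $\tau$ is the uniform mixture of tuples of distinct labels.

Write $\mathbb 1/d^N=\kappa\tau+(1-\kappa)\tau'$, where $\tau'$ is the uniform mixture of the other tuples. A union bound gives $\kappa\ge1-N^2/(2d)$. Shared randomness alone prepares $\tau$ and $\tau'$, and

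$$\rho_v=2v\,\rho_*+\big[(1-v)\kappa-v\big]\tau+(1-v)(1-\kappa)\tau'.$$

This is a convex combination whenever $v\le\kappa/(1+\kappa)$. Finally,

$$\frac{\kappa}{1+\kappa}\ge\frac12-\frac{1-\kappa}2\ge\frac12-\frac{N^2}{4d}.\qquad∎$$

For each value of the shared randomness, replicating the quantum devices gives correlations that satisfy (C1)–(C3). This proves Theorem 2(c).

## IV. A near-maximal tolerance to arbitrary noise

Inequalities (8) and (9) penalize partial agreement heavily, so they suit noise under which $\beta$ stays small. We now give a test that makes no use of the form of the noise.

**Theorem 9.** *For all $1\le k\le N-2$ and $\varepsilon>0$, there is an $N$-player game that GHZ states win with probability at least $1-\varepsilon$, and that every $k$-LOSR correlation wins with probability at most*

$$\frac{k-1}{N-2}+\varepsilon.$$

Consequently, the quantum correlation remains outside the $k$-LOSR set under any perturbation whose total variation on each input is less than $1-\frac{k-1}{N-2}-2\varepsilon$. For $N=2k$ this tolerance is arbitrarily close to $1/2$. For $N\gg k$ it approaches one.

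### A. An adaptive inflation

**Lemma 10.** *Let $P$ be $k$-LO. Fix $M\ge2$ parties and their inputs, and let $L_i$ be a function of the output of party $i$. Let $\Lambda$ be a set of labels, each of which has probability at most $\theta$ for each of these parties. Then, averaging over pairs of these parties,*

$$\alpha_\Lambda:=\mathbb E_{i,j}\,P(L_i=L_j\in\Lambda)\le\frac{k-1}{M-1}+2^{M-1}\theta.$$

The proof grows a cut by an accept-or-reject rule, as in the Metropolis algorithm [14].

*Proof.* A *history* of length $r$ is a sequence $((\sigma_1,\ell_1),\dots,(\sigma_r,\ell_r))$ of distinct parties, among the $M$, with labels. Call an entry a *leader* if its label is $\ell_1$. Form a tree by attaching every entry after the first to the latest leader before it.

The tree defines a cut: two parties share a copy of a source exactly when all parties on the tree path between them, ends included, see that source. Neighbours in the tree are aligned. Give the history the weight

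$$\frac{Q(L_{\sigma_1}=\ell_1,\dots,L_{\sigma_r}=\ell_r)}{M(M-1)\cdots(M-r+1)},$$

where $Q$ is the distribution on this cut. Two operations carry the weights of length $r$ to those of length $r-1$.

The first deletes the last entry. This entry is a leaf whose place in the tree does not depend on its own label. We sum over that label using (I2), and then over the $M-r+1$ unused parties. By induction, the weights of each length form a probability distribution.

The second deletes the first entry if $\ell_1=\ell_2$, and the second entry otherwise. The preimages of $((i,\ell),\dots)$ are, for each unused party $j$,

$$((j,\ell),(i,\ell),\dots)\qquad\text{and}\qquad((i,\ell),(j,\ell'),\dots)\ \text{ with }\ell'\ne\ell.$$

For fixed $j$ these histories all have the same tree: that of the shorter history, with a leaf $j$ attached to $i$. The label of $j$ takes each value exactly once. Summing as before gives the weight of the shorter history.

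For $r\ge3$, the second operation preserves both the first and the last label. Hence $\Pr(\ell_r=\ell_1\in\Lambda)$ is the same for all $r\ge2$. By (I1) it equals $\alpha_\Lambda$.

In a history of length $M$, let $Y$ be the number of leaders after the first if $\ell_1\in\Lambda$, and let $Y=0$ otherwise. We have shown that $\mathbb EY=(M-1)\alpha_\Lambda$.

If $Y\ge k$, the first and the $(k+1)$th leader are joined by a tree path of $k+1$ parties. No source is seen by that many parties, so these two leaders share no source copy. Fix the sequence of parties and the positions of the leaders, which fixes the tree. By (I3), the two leaders output the same element of $\Lambda$ with probability at most $\theta$. There are at most $2^{M-1}$ choices of positions, so $\Pr(Y\ge k)\le2^{M-1}\theta$.

It follows that $\mathbb EY\le k-1+(M-1)2^{M-1}\theta$. ∎

### B. The game

We now call players $1,\dots,N-1$ Alices and player $N$ Bob. Fix integers $r$ and $n$. The referee sends the same uniform $t\in\{1,\dots,r\}$ to all Alices. Independently, he sends uniform strings $y_1,\dots,y_r\in\{0,1\}^n$ to Bob.

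Each player outputs $r$ blocks of $n$ bits. Let $b_s$ be Bob's block $s$, and let $x_s$ be the bitwise XOR of the Alices' blocks $s$. The players win if both conditions hold:

1. All Alices output the same string $z$ in block $t$, and $b_t$ is within Hamming distance $n/5$ of $z$.
2. For every $s\ne t$, the string $b_s$ is within distance $n/5$ of $x_s\oplus y_s$.

Each block is a parallel version of the distributed CHSH test of Ref. [6].

*Proof of Theorem 9, upper bound.* By linearity we may assume that $P$ is $k$-LO. Let $\theta=e^{-n/100}$. Let $\mathcal H_s$ be the set of strings that some Alice, on input $s$, outputs in block $s$ with probability greater than $\theta$. Then $|\mathcal H_s|\le N/\theta$.

Call block $s$ *marked* if $b_s$ is within distance $n/5$ of an element of $\mathcal H_s$. A win with $z\in\mathcal H_t$ marks block $t$. Every win therefore falls into one of three cases.

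First, $z\notin\mathcal H_t$. By Lemma 10 with $M=N-1$, this has probability at most $(k-1)/(N-2)+2^{N-2}\theta$.

Second, some block $s\ne t$ is marked. Then $x_s\oplus y_s$ is within distance $2n/5$ of an element of $\mathcal H_s$. By no-signalling, $x_s$ is independent of $y_s$, so $x_s\oplus y_s$ is uniform. Hoeffding's inequality [15] states that a sum of $n$ independent bits deviates from its mean by at least $un$ in a given direction with probability at most $e^{-2u^2n}$. This case thus has probability at most $r(N/\theta)e^{-n/50}$.

Third, $t$ is the only marked block. The marks depend only on Bob's output, which is independent of $t$. This has probability at most $1/r$.

The winning probability is therefore at most

$$\frac{k-1}{N-2}+\frac1r+(2^N+rN)e^{-n/100}.\tag{10}$$

*Proof of Theorem 9, quantum strategy.* The players share one $N$-qubit GHZ state for each of the $rn$ output positions. The Alices measure the Pauli operator $Z$ in block $t$ and $X$ in the other blocks. At a position where his input bit is $y$, Bob measures $(Z+(-1)^yX)/\sqrt2$.

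The Alices always agree in block $t$. Each of Bob's bits differs from its target independently, with probability $\sin^2(\pi/8)<0.15$. By Hoeffding's inequality, the players lose with probability at most $re^{-n/200}$.

Choosing $r\ge2/\varepsilon$ and then $n=O(N+\log(r/\varepsilon))$ large enough, both here and in Eq. (10), proves the theorem. ∎

## V. Comparing with earlier noise bounds

The table lists visibilities above which noisy GHZ states are proved to be genuinely LOSR $N$-partite nonlocal.

| Test | Local dimension | Threshold | $N=3$ | $N=4$ | $N=10$ | $N\to\infty$ |
|---|---|---|---|---|---|---|
| Ref. [3], analytic | $2$ | $\frac{2N-1}{2N-2+\sqrt2}$ | 0.923 | 0.944 | 0.979 | 1 |
| Ref. [6] | $2$ | $\frac{N-1}{N-2+\sqrt2}$ | 0.828 | 0.879 | 0.956 | 1 |
| Theorem 2(a) | $d\to\infty$ | $v_N$ | 0.500 | 0.667 | 0.533 | 1/2 |

The value $0.828$ was first obtained by linear programming in Ref. [3]. Cao et al. [16] independently found inequalities with the thresholds of Ref. [6] for $N=3,4$.

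Our threshold is lower for every $N$, at the cost of a larger local dimension and more inputs for two of the parties. For example, with $N=100$ and $24$ qubits per party, Theorem 2(a) applies at $v=0.59$. The test of Ref. [6] requires $v>0.995$.

Coiteux-Roy et al. [17] proved genuine LOSR nonlocality for caterpillar graph states and for GHZ states of any local dimension. They carry a relation through a sequence of inflations by changing one party at a time, an idea that we also use in Lemma 4. What is new in Section III A is the comparison between runs of agreements and runs of disagreements. The errors that accumulate along our paths are of size $\beta\le1/d$, whereas those in the chains of Refs. [3,6] are of size $1-v$.

Batle, Białecki and Bednorz [18] have a test whose visibility threshold stays below one as $N$ grows. The networks that it excludes have bipartite quantum sources.

Chao and Reichardt [11] separated quantum theory from wirings of $k$-partite nonsignalling boxes for every $k$. Games with perfect quantum strategies that exclude all bipartite causal resources appear in Refs. [19,12]. Patra and Bierhorst [12] also give chained games against $(N-1)$-partite sources. Their quantum value tends to one, but so does their bound on the competing models. We know of no earlier game whose gap against all $k$-LOSR correlations is bounded below independently of $k$.

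## VI. Conclusion

We showed that the boundlessly multipartite character of quantum nonlocality does not require vanishing noise. For $N^2\ll d\le2^{N-1}$, noisy GHZ states are genuinely LOSR $N$-partite nonlocal down to visibility $1/2+o(1)$. Below $1/2-o(1)$ they can be prepared from $(N-1)$-partite quantum sources, yet they refute $(N-2)$-partite theories at every fixed positive visibility. Their threshold for genuine network entanglement [20] therefore also tends to $1/2$. Asymptotically, trusting quantum theory and the measurement devices gives no extra tolerance to white noise for these states.

Several questions remain open. Our constant tolerance to arbitrary noise requires $k/N$ to stay below one, and we do not know whether it is possible for $k=N-1$. We have not determined the exact critical visibility at finite $N$, or for $d>2^{N-1}$. Our results also do not cover noise acting independently on each party at a fixed rate. Finally, the term $d^{-1/6}$ in Theorem 2 makes the required dimension large even for few parties. A more efficient replacement for Lemma 6 would bring the test closer to experiment.
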